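\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Monodromies of surface bundles of Heegaard genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 57M}
\keywords{Heegaard splitting, surface bundle, boundary compression}

\begin{abstract}
Johnson stated that a closed surface bundle has a genus two Heegaard splitting exactly when its monodromy is a cyclic permutation of a spine composed with certain Dehn twists. We show that the ``only if'' half of this statement is false, even for hyperbolic bundles. The statement becomes true when the cyclic permutations are replaced by a larger finite list of maps. We give a short proof of this corrected theorem, which counts boundary compressions in one handlebody and uses no sweep-outs.
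\end{abstract}

\maketitle

\section{Introduction}

A \textit{genus two Heegaard splitting} of a closed 3-manifold is a decomposition into two orientable genus two handlebodies $H$ and $H'$ that meet exactly along their common boundary. Throughout this paper, $S$ is a closed, connected, oriented surface of genus $g \geq 1$, $\phi$ is an orientation preserving homeomorphism of $S$, and $M$ is the bundle over the circle with fiber $S$ and monodromy $\phi$. We determine the maps $\phi$ for which $M$ has such a splitting.

A \textit{one-vertex spine} is a graph $G \subset S$ with one vertex $v$, whose complement is an open disk. Orient and number its edges $e_1,\dots,e_{2g}$, and put $e_0 = e_{2g}$. For $k<2g$, let $N_k$ be a regular neighborhood of $e_1 \cup \dots \cup e_k$, with each $N_k$ in the interior of the next. A \textit{cyclic permutation} of $G$ is a homeomorphism of $S$ taking $e_{k-1}$ onto $e_k$ for $1 \leq k \leq 2g$. By a \textit{multitwist} of $G$ we mean a product of powers of Dehn twists along boundary curves of $N_1,\dots,N_{2g-1}$.

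The main theorem of Johnson~\cite[Theorem 1]{johnson} asserts that $M$ has a genus two splitting if and only if $\phi$ is isotopic to a cyclic permutation of some $G$ composed with a multitwist of $G$. That theorem cannot be proved as stated, because it is false.

\begin{Thm}
\label{counterthm}
Let $g=2$ and $\Delta = \lambda^4 + p\lambda^3 + q\lambda^2 + p\lambda + 1$, where $p,q \in \Z$.
\begin{enumerate}
\item There is a bundle $M$ with a genus two Heegaard splitting whose monodromy has characteristic polynomial $\Delta$ on $H_1(S)$.
\item If a cyclic permutation of a spine composed with a multitwist of that spine has characteristic polynomial $\Delta$, then $y^2 + py + q - 2 = \pm 1$ for some integer $y$.
\end{enumerate}
\end{Thm}

For example, $\lambda^4 - 4\lambda^2 + 1$ occurs in (1), but $y^2 - 6 = \pm 1$ has no integer solution. To repair the statement, we ask that $\phi$ move the edges one step forward only at the level of the surfaces $N_k$.

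\begin{Def}
An orientation preserving homeomorphism $\phi$ fixing $v$ is a \textit{shift} of $G$ if, for every $k < 2g$, the surface $N_k$ is also a regular neighborhood of $\phi(e_0 \cup e_1 \cup \dots \cup e_{k-1})$.
\end{Def}

An orientation preserving cyclic permutation is a shift. A multitwist can be chosen to fix $v$ and preserve each $N_k$, so a shift followed by a multitwist is again a shift. Our main result is the following.

\begin{Thm}
\label{mainthm}
The bundle $M$ has a genus two Heegaard splitting if and only if $\phi$ is isotopic to a shift of some one-vertex spine of $S$.
\end{Thm}

\begin{Coro}
\label{maincoro}
For each $g$ there is a finite list of pairs $(G,\phi_0)$, with $\phi_0$ a shift of $G$, that has the following property. The bundle $M$ has a genus two Heegaard splitting if and only if $\phi$ is conjugate, up to isotopy, to $\tau \circ \phi_0$ for a pair on the list and a multitwist $\tau$ of $G$.
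\end{Coro}

Thus the ``if'' half of Johnson's theorem holds, and so does its general form. What fails is that the list consists of cyclic permutations. In \cite[Section 6]{johnson}, an isotopy that makes two arcs disjoint is replaced by a homeomorphism fixing the boundary of the surface. However, the isotopy may have to change the cyclic order of the endpoints, and such a homeomorphism cannot do this. Banks and Rathbun~\cite{banks} discuss the related need for fractional twists in their work on tunnels of fibered links. Our references to \cite{johnson} are to the arXiv version. We make no claim about its Corollary 2, on surgery from Seifert fibered spaces.

The case $g=1$ is due to Cooper and Scharlemann~\cite{cooper}. The surfaces $N_k$, and the idea of building a handlebody around one vertical and one horizontal loop, are Johnson's. Eliminating generators one at a time, as we do in Section~\ref{constrsect}, was used by Ichihara and Takasawa~\cite{ichihara} to construct bundles with two-generator groups. Our converse begins as Haken's argument for spheres does~\cite{haken}. It then uses Kakimizu's way of measuring the distance between surfaces in an infinite cyclic cover~\cite{kakimizu}, together with the subgroups familiar from Magnus's treatment of one-relator groups~\cite{lyndon}.

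Section~\ref{constrsect} constructs the splitting associated to a shift, and Section~\ref{countersect} uses it to prove Theorem~\ref{counterthm}. The converse occupies Sections~\ref{outlinesect} through~\ref{mainthmsect}. Its three-dimensional part is one lemma about surfaces in a handlebody. The Heegaard surface is never put into a special position with respect to the fibration.

\section{Constructing the Splitting}
\label{constrsect}

We use the same letter for a loop and its homotopy or homology class, and for a map and the maps it induces. We often use the Hopf property: a surjection between free groups of the same finite rank is an isomorphism.

A compact connected subsurface $Y \neq S$ is \textit{essential} if it is $\pi_1$-injective and is not a disk. Its \textit{rank} is $\rk Y = 1 - \chi(Y)$. When $v$ lies in its interior, we regard $\pi_1(Y) = \pi_1(Y,v)$ as a subgroup of $\pi_1(S,v)$. A one-vertex graph with $0<k<2g$ homologically independent edges has a connected complement that is not a disk, so its regular neighborhood is essential. We recall a standard fact.

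\begin{Lem}
\label{nestlem}
Let $F$ be $S$ or an essential subsurface. Let $Y$ and $Z$ be essential subsurfaces in the interior of $F$, with $v$ in their interiors and $\pi_1(Z) \leq \pi_1(Y)$. Then an isotopy of $F$ fixing $v$ and $\partial F$ carries $Z$ into the interior of $Y$. If the groups are equal, $Z$ can be carried onto $Y$.
\end{Lem}

\begin{proof}
The case of a torus is clear. Otherwise, give the interior of $F$ a complete hyperbolic metric without cusps, and straighten the boundary curves of each subsurface to geodesics, keeping parallel curves slightly apart. Up to a thin collar, the lift of each subsurface stabilized by its group becomes the convex hull of the axes of that group. The hull for $Z$ lies in the hull for $Y$. This gives an isotopy carrying $Z$ into $Y$, during which $v$ traces a path homotopic into $Y$. Drag $v$ back within $Y$ so that its track is null-homotopic. The isotopy can then be chosen to fix $v$. If the groups are equal, $Y \setminus Z$ is a collar.
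\end{proof}

\begin{Lem}
\label{critlem}
Suppose that $\phi$ fixes $v$ and that, in $\pi_1(S,v)$,
\[
\langle \phi(e_0), \dots, \phi(e_{k-1}) \rangle = \langle e_1, \dots, e_k \rangle \qquad \text{for all } k<2g.
\]
Then $\phi$ is isotopic to a shift of $G$.
\end{Lem}

\begin{proof}
Choose nested regular neighborhoods $N'_k$ of the graphs $\phi(e_0 \cup \dots \cup e_{k-1})$. By Lemma~\ref{nestlem}, we can isotope $N'_{2g-1}$ onto $N_{2g-1}$, then $N'_{2g-2}$ onto $N_{2g-2}$ within $N_{2g-1}$, and so on. Compose $\phi$ with these isotopies.
\end{proof}

\begin{Lem}
\label{constrlem}
If $\phi$ is a shift of $G$ then $M$ has a genus two Heegaard splitting.
\end{Lem}

\begin{proof}
Choose a small disk $D$ disjoint from $G \cup \phi(G) \cup N_{2g-1}$. The map $\phi$ takes the open disk $S \setminus G$ to the open disk $S \setminus \phi(G)$. After an isotopy that does not change it on $G$, it is therefore the identity on $D$.

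Both $G$ and $\phi(G)$ are spines of $F = S \setminus \operatorname{int} D$. Put $N_{2g} = F$ and $a_i = \phi^i(e_0)$. In the free group $\pi_1(F)$, the definition of a shift gives $\pi_1(N_1) = \langle a_1 \rangle$ and $\pi_1(N_k) = \langle a_1, \phi(\pi_1(N_{k-1})) \rangle$. By induction,
\begin{equation}
\label{itereq}
\pi_1(N_k) = \langle a_1, \dots, a_k \rangle \qquad (1 \leq k \leq 2g).
\end{equation}
In particular, $a_1,\dots,a_{2g}$ is a free basis of $\pi_1(F)$.

The center of $D$ sweeps out a section of the bundle. Add to this section a core of the annulus $S \setminus N_{2g-1}$ passing through the center of $D$, drawn in one fiber. A regular neighborhood $H'$ of the resulting graph is a genus two handlebody. Its exterior $H$ is obtained from $F \times [0,1]$ by gluing $N_{2g-1}$ at one end to $\phi(N_{2g-1})$ at the other. Hence
\[
\pi_1(H) = \langle t, a_1, \dots, a_{2g} \mid t a_i t^{-1} = a_{i+1} \text{ for } i < 2g \rangle,
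\]
which is free on $t$ and $a_1$. A sphere in $H$ bounds a ball in $M$, and this ball cannot contain the section, so $H$ is irreducible. A compact, orientable, irreducible 3-manifold with boundary and with free fundamental group is a handlebody~\cite[Chapter 5]{hempel}. Thus $M = H \cup H'$ is the required splitting.
\end{proof}

Let $N_0$ be a small disk about $v$. For a shift $\phi$ and $1 \leq k<2g$, we have $\phi(e_{k-1}) \equiv \pm e_k$ modulo $H_1(N_{k-1})$. Call the signs that appear here the \textit{signs} of $\phi$.

\begin{proof}[Proof of Corollary~\ref{maincoro}, assuming Theorem~\ref{mainthm}]
Up to orientation preserving homeomorphism, there are finitely many one-vertex spines with numbered and oriented edges. So it is enough to show that two shifts $\phi$, $\phi'$ of $G$ with the same signs differ by a multitwist.

Let $h = \phi' \phi^{-1}$. Both $N_k$ and $h(N_k)$ are regular neighborhoods of $\phi'(e_0 \cup \dots \cup e_{k-1})$. Using uniqueness of regular neighborhoods for $k = 2g-1, \dots, 0$ in turn, isotope $h$ to preserve every $N_k$. Since the signs agree, $h(e_k) \equiv e_k$ modulo $H_1(N_{k-1})$.

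We claim that $h$ preserves each curve of $\partial N_k$. Assume this for $\partial N_{k-1}$. The surface between $N_{k-1}$ and $N_k$ is a pair of pants together with some collars, so $h$ could only exchange two curves of $\partial N_k$ on the pair of pants. With the boundary orientation, these curves represent $e_k$ and $-e_k$ modulo $H_1(N_{k-1})$, so they are not exchanged.

The curves $\partial N_k$ cut $S$ into a disk, annuli and pairs of pants. Since $h$ preserves each piece and each curve, it is isotopic to a multitwist.
\end{proof}

When $g=1$, the two quarter turns of the square torus realize both signs. Johnson's statement is therefore correct in that case.

\section{Counterexamples}
\label{countersect}

\begin{proof}[Proof of Theorem~\ref{counterthm}]
(1) Write $[x,y] = xyx^{-1}y^{-1}$. Let $G$ be the standard spine of the genus two surface, numbered so that the complementary disk is attached along $[e_1,e_3][e_2,e_4]$. We orient $S$ so that $e_1 \cdot e_3 = e_2 \cdot e_4 = 1$; other pairs of edges have intersection number zero. For $n \in \Z$, consider the automorphism
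\[
e_1 \mapsto e_2, \qquad e_2 \mapsto e_1 e_3 e_1^{-1}, \qquad e_3 \mapsto e_4 e_2^n, \qquad e_4 \mapsto e_1^{-1}
\]
of the free group $\pi_1(G)$. It exchanges $[e_1,e_3]$ and $[e_2,e_4]$, so it takes the attaching word to a conjugate of itself. By the Dehn--Nielsen--Baer theorem for a punctured surface~\cite[Chapter 8]{farb}, such an automorphism is induced by an orientation preserving homeomorphism $\phi_n$ fixing $v$. The formulas show that $\phi_n$ satisfies the hypothesis of Lemma~\ref{critlem}, so we may take it to be a shift.

Since $e_1 \cdot e_2 = 0$, the surface $N_2$ is a pair of pants. One of its boundary curves has class $c = e_1 + \epsilon e_2$, where $\epsilon = \pm 1$. For $m \in \Z$, let $\phi$ be $\phi_n$ followed by the power of the twist along this curve that acts on homology by $x \mapsto x + m(c \cdot x)c$. Then $\phi$ is a shift, so $M$ has a genus two splitting by Lemma~\ref{constrlem}. On homology, $\phi$ is given by
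\[
e_1 \mapsto e_2, \qquad e_2 \mapsto e_3 + mc, \qquad e_3 \mapsto e_4 + ne_2 + \epsilon m c, \qquad e_4 \mapsto -e_1.
\]
Its characteristic polynomial is $\lambda^4 - \epsilon m \lambda^3 - (n+2m)\lambda^2 - \epsilon m \lambda + 1$. Every pair $(p,q)$ arises from some $m$ and $n$.

(2) Now let $G$ be any spine with a cyclic permutation $\phi_0$, and let $\tau$ be a multitwist. The maps $\tau\phi_0$ and $\phi_0\tau$ are conjugate, so it is enough to consider $\phi = \tau\phi_0$. Its determinant on $H_1(S)$ is $1$. If $\phi_0$ reversed orientation, the bundle would be non-orientable; under our standing convention it preserves orientation, and $\phi$ is a shift.

First we show that $e_1 \cdot e_2 = \pm 1$. The map $\phi_0$ rotates the eight half-edges at $v$, and the rotation has order $4$ or $8$ because it is transitive on edges. If the order were $4$, then $\phi_0$ would cyclically permute a basis of $H_1(S)$ and have determinant $-1$, which is impossible. So the order is $8$, and $\phi_0^4$ is a half turn at $v$ preserving each edge. The two ends of each edge are therefore opposite, and any two edges cross at $v$.

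By \eqref{itereq}, the classes $\phi^j(e_1)$ for $0 \leq j \leq 3$ form a basis of $H_1(S)$. Put $c_j = e_1 \cdot \phi^j(e_1)$. Then $\phi^i(e_1) \cdot \phi^j(e_1) = c_{j-i}$ and $c_{-j} = -c_j$. Since $\phi(e_1) \equiv \pm e_2$ modulo $e_1$, we have $c_1 = \pm 1$. The intersection form is unimodular, so its Pfaffian in this basis is
\[
c_1^2 - c_2^2 + c_1c_3 = \pm 1.
\]
Apply $\Delta(\phi) = 0$ to $\phi^{-1}(e_1)$ and intersect with $e_1$ to get $c_3 + pc_2 + (q-1)c_1 = 0$. Eliminating $c_3$ and putting $y = c_1c_2$ gives $y^2 + py + q - 2 = \pm 1$.
\end{proof}

The equation in (2) has no solution when $p$ is odd and $q$ is even. One such case is $\Delta = \lambda^4 - \lambda^3 - 2\lambda^2 - \lambda + 1$. This polynomial is irreducible, is not cyclotomic, and is not a polynomial in a higher power of $\lambda$. These three conditions imply that $\phi$ is pseudo-Anosov~\cite[Lemma 5.1]{casson}, so $M$ is hyperbolic~\cite{thurston}. Moreover $\Delta(1) \neq 0$, so $M$ has first Betti number one and $\Delta$ is its Alexander polynomial. Hence no other fibration of $M$ satisfies Johnson's condition either.

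\section{Outline of the Converse}
\label{outlinesect}

Equation \eqref{itereq} says that consecutive iterates of one loop generate the groups of subsurfaces. We will recover this property from a Heegaard splitting. Given a map $\phi$ fixing $v$ and an element $a \in \pi_1(S,v)$, write
\[
a_i = \phi^{i-1}(a), \qquad A_k = \langle a_1, \dots, a_k \rangle \leq \pi_1(S,v).
\]

\begin{Lem}
\label{iterlem}
Suppose $M$ has a genus two Heegaard splitting. After an isotopy, $\phi$ fixes a point $v$ and there is an $a \in \pi_1(S,v)$ such that
\begin{enumerate}
\item $a_1,\dots,a_{2g}$ is a basis of $H_1(S)$, and
\item for $1 \leq k<2g$, there is an essential subsurface $Y_k$ with $\pi_1(Y_k) = A_k$.
\end{enumerate}
\end{Lem}

The proof, in Sections~\ref{handlesect} and~\ref{subsect}, compares two estimates. After $k$ boundary compressions are undone, a disk in the handlebody becomes a surface of rank at least $k$. On the other hand, the group of this surface lies in $A_k$, which has rank $k$. Inside a surface group, this leaves no room between the two. The remaining step is two-dimensional and is proved in Section~\ref{spinesect}.

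\begin{Lem}
\label{spinelem}
If (1) and (2) hold, then $S$ has a one-vertex spine with vertex $v$ and edges $f_1,\dots,f_{2g}$ such that, for all $j \leq 2g$,
\begin{equation}
\label{spineeq}
\langle f_1,\dots,f_j \rangle = A_j \qquad \text{and} \qquad \langle f_2,\dots,f_j \rangle = \phi(A_{j-1}).
\end{equation}
\end{Lem}

\section{Surfaces in Handlebodies}
\label{handlesect}

Let $H$ be a genus two handlebody and $\xi : \pi_1(H) \to \Z$ a surjection. Call a surface in $H$ \textit{dual} if it is connected, properly embedded, transversely oriented and $\pi_1$-injective, and intersection number with it is $\xi$.

\begin{Lem}
\label{widthlem}
Let $Q$ be a dual surface that is not a disk. There is a free basis $t,a$ of $\pi_1(H)$, with $\xi(t)=1$ and $\xi(a)=0$, and there are connected subsurfaces $R_1,\dots,R_r = Q$ of $Q$ with the following properties. Each $R_k$ is $\pi_1$-injective in $H$ and has rank at least $k$, and its group is conjugate into
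\[
L_k = \langle a, tat^{-1}, \dots, t^{k-1}at^{1-k} \rangle.
\]
\end{Lem}

\begin{proof}
A connected incompressible surface in a handlebody, other than a disk, can be boundary compressed along an essential arc~\cite[Chapter III]{jaco}. Do this to $Q$ and push the result $Q'$ off $Q$. Each component of $Q'$ is homotopic to a component of $Q$ cut along the arc. It is therefore $\pi_1$-injective and has smaller rank than $Q$.

Some component of $Q'$ is dual. This is clear if $Q'$ is connected, so suppose it has two components, with classes $\xi_1 + \xi_2 = \xi$. Neither is a disk, since the arc is essential. If $H \setminus Q'$ were connected, recording the crossings of a loop with the two components would map $\pi_1(H)$ onto a free group of rank two. This map would kill the groups of both components, contrary to the Hopf property. So $Q'$ separates, and either some $\xi_i$ is zero or $\xi_1 = \pm \xi_2$. Since $\xi$ is onto, the first alternative holds, and the other component is dual.

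Repeating this gives dual surfaces $Q = Q_r, Q_{r-1}, \dots, Q_0$, where $Q_0$ is a disk and consecutive surfaces are disjoint. The ranks strictly decrease, so $Q_k$ has rank at least $k$. The inclusion of $Q_k$ is homotopic in $H$ to a homeomorphism onto a subsurface $R_k$ of $Q$.

Cutting $H$ along $Q_0$ leaves a solid torus. Let $a$ be its core, and let $t$ be a loop crossing $Q_0$ once such that $t,a$ is a basis. The infinite cyclic cover defined by $\xi$ is a chain of copies of this solid torus, which we call \textit{blocks}, glued along the lifts of $Q_0$. The group of any $k$ consecutive blocks is conjugate in $\pi_1(H)$ to $L_k$. It remains to show that each lift of $Q_k$ lies in $k$ consecutive blocks.

This holds for $k=1$, because $Q_1$ misses $Q_0$. Assume it for $k$. The lifts of $Q_k$ cut the cover into compact pieces. The frontier of a piece consists of two consecutive lifts, so it lies in $k+1$ consecutive blocks. The two components of the complement of these blocks are unbounded and miss the frontier, so they miss the piece. Since $Q_{k+1}$ is disjoint from $Q_k$, each of its lifts lies in one piece, and hence in $k+1$ consecutive blocks.
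\end{proof}

\section{Subgroups and Subsurfaces}
\label{subsect}

\begin{Lem}
\label{fulllem}
Let $R \subset S$ be an essential subsurface whose group is conjugate into a free subgroup $A \leq \pi_1(S,v)$ of rank at most $\rk R$. Then $A = \pi_1(Y)$ for some essential subsurface $Y$.
\end{Lem}

\begin{proof}
Lift $R$ homeomorphically to the cover $\hat S$ with group $A$. No component of the closure of $\hat S \setminus R$ is a disk, so each has Euler characteristic at most zero. These numbers add up to $\chi(\hat S) - \chi(R) \geq 0$. Hence each component is a compact annulus or a half-open annulus. The union $Y$ of $R$ with the compact annuli is a deformation retract of $\hat S$.

We show that $Y$ embeds in $S$. If $R$ is an annulus then $Y=R$, because $\hat S$ is not a torus. Otherwise, let $C$ be one of the compact annuli. The preimage of $\partial R$ cuts $C$ along essential curves into annuli, which alternately cover $R$ and components of its complement. No annulus covers $R$, so $C$ covers a single complementary annulus. The degree is one because $\partial C$ embeds, and for the same reason distinct annuli $C$ have distinct images.

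So $Y$ projects to an essential subsurface with group conjugate to $A$. Dragging it along a path makes it contain $v$ and have group $A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{iterlem}]
Let $M = H \cup H'$ be the splitting. Isotope a fiber $S$ so that it meets $H'$ in a collection of disks, as few as possible. Then $Q = S \cap H$ is connected and $\pi_1(Q) \to \pi_1(S)$ is onto.

The surface $Q$ is incompressible in $H$. Indeed, the boundary of a compressing disk would bound a disk in $S$ containing a component of $S \cap H'$. As $M$ is irreducible, exchanging the two disks would be an isotopy of $S$ removing that component. By the loop theorem, $Q$ is $\pi_1$-injective in $H$. Since $\pi_1(H) \to \pi_1(M)$ is onto, intersection number with $Q$ is a surjection $\xi : \pi_1(H) \to \Z$.

Apply Lemma~\ref{widthlem}, with a base point $v \in Q$. In $\pi_1(M)$, the element $a$ lies in $\pi_1(S)$. With the appropriate transverse orientation of $S$, conjugation by $t$ agrees with $\phi$ up to an inner automorphism of $\pi_1(S)$. Isotope $\phi$ so that it fixes $v$ and induces exactly this conjugation. The image of $L_k$ is then $A_k$.

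Taking $k=r$ shows that $A_r = \pi_1(S)$. Thus $r \geq 2g$, and the $a_i$ generate $H_1(S)$. By the Cayley--Hamilton theorem, $a_1,\dots,a_{2g}$ already generate $H_1(S)$. This proves (1).

Let $k<2g$. By (1), the image of $A_k$ in homology has rank $k$. So $A_k$ has infinite index in $\pi_1(S)$ and is free of rank exactly $k$. By the Hopf property, $L_k \to A_k$ is an isomorphism. It follows that $R_k$ is $\pi_1$-injective in $S$. Its group is conjugate into $A_k$ by an element of $\pi_1(M)$. Thus for some $j$, the essential subsurface $\phi^j(R_k)$ has rank at least $k$ and has group conjugate into $A_k$ within $\pi_1(S)$. Lemma~\ref{fulllem} now gives (2).
\end{proof}

\section{Induction on Spines}
\label{spinesect}

Suppose that $Z \subset \operatorname{int} Y$ are essential subsurfaces, that $\rk Y = \rk Z + 1$ and that $H_1(Z) \to H_1(Y)$ is injective. By injectivity, every component of $Y \setminus Z$ meets $\partial Y$. Counting Euler characteristics shows that one component is a pair of pants and the rest are collars. So $Y$ is a regular neighborhood of the union of $Z$ and one arc. We say that $Y$ is $Z$ \textit{with a band}.

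\begin{proof}[Proof of Lemma~\ref{spinelem}]
We construct loops $f_i$ at $v$, otherwise disjoint, one at a time. Once \eqref{spineeq} holds for all $j \leq 2g$, the loops form a homology basis. Their complement is then connected with Euler characteristic one, so they form a spine.

We start with $f_1 = a_1$ and $f_2 = a_2$. If $g=1$, any basis is realized by a spine and we are done. Otherwise $Y_2$ is a pair of pants or a once-punctured torus. The classes $a_1$, $a_2$ form a basis of $H_1(Y_2)$. By Lemma~\ref{nestlem}, applied to the annuli $Y_1$ and $\phi(Y_1)$, each is represented by a simple closed curve in $Y_2$. On either surface, such a pair is homologous to the edges $f_1,f_2$ of a one-vertex spine of $Y_2$. By Nielsen's theorem, an automorphism of a free group of rank two that is trivial on homology is inner~\cite[Section I.4]{lyndon}. So after dragging the vertex around a loop, $f_1 = a_1$ and $f_2 = a_2$ in $\pi_1(Y_2)$.

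Now let $2 \leq k < 2g$, and suppose $f_1,\dots,f_k$ satisfy \eqref{spineeq} for $j \leq k$. Let $Z$ be a thin regular neighborhood of $f_2 \cup \dots \cup f_k$, and let $Y$ be a regular neighborhood of $Z \cup f_1$. Their groups are $\phi(A_{k-1})$ and $A_k$. By Lemma~\ref{nestlem}, the surface $\phi(Y_k)$ is isotopic, fixing $v$, to $Z$ with a band. The core $w$ of this band is a properly embedded arc in $S \setminus \operatorname{int} Z$, and
\[
\pi_1(Z \cup w) = \phi(A_k).
\]
This equation persists under isotopies of $w$ outside $Z$ that slide its ends along $\partial Z$. Let $\bar w$ be a loop obtained by joining the ends of $w$ to $v$ within $Z$. Then $A_k$ and $\bar w$ generate $A_{k+1}$. We claim that $w$ can be isotoped to meet $Y$ in just two arcs, each running from $\partial Z$ to $\partial Y$.

Suppose first that $k<2g-1$. By Lemma~\ref{nestlem}, we may assume that $Y_{k+1}$ is $Y$ with a band. Let $\alpha$ be the cocore of that band, and write $A_{k+1} = A_k * \langle x \rangle$, where $x$ crosses $\alpha$ once. Then
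\[
\bar w \in A_k\, x^{\pm 1} A_k.
\]
To see this, remove from $\bar w$ its longest prefix and suffix in $A_k$, and attach the remaining word as a loop to the rose for $A_k$. After the two ends of the loop are folded together as far as possible, no further folds can be made~\cite{stallings}. The resulting graph carries all of $A_k * \langle x \rangle$, so it is a rose, and the word is $x^{\pm 1}$.

No disk contains $Z$, so we can remove all bigons between $w$ and $\partial Y_{k+1}$, and then between $w$ and $\alpha$, by isotopies outside $Z$. Now $w$ lies in $Y_{k+1}$, and its crossings with $\alpha$ correspond to the letters $x^{\pm 1}$ in the reduced word for $\bar w$. So $w$ crosses $\alpha$ once. Since $Y$ is a copy of $Y_{k+1}$ cut along $\alpha$, the claim follows.

Suppose next that $k = 2g-1$. The complement of $Y$ is an annulus; let $\gamma$ be its core. Since $H_1(Y)$ and $\bar w$ generate $H_1(S)$, the algebraic intersection number of $w$ with $\gamma$ is $\pm 1$. The complement of $Z$ is connected with Euler characteristic $-1$, so it is a pair of pants or a once-punctured torus. On either surface, an arc with algebraic intersection number $\pm 1$ with a simple closed curve can be isotoped to cross it once. This proves the claim.

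The arc $f_1 \setminus Z$ is an essential arc in the pair of pants of $Y \setminus Z$, with both ends on $\partial Z$. In a pair of pants, disjoint arcs joining distinct boundary circles are isotopic to parallel copies of the three seams. The seams that run from $\partial Z$ to $\partial Y$ can be drawn disjoint from $f_1$. So the claim allows us to isotope $w$ off $f_1$.

Finally, every component of $Z \setminus (f_1 \cup \dots \cup f_k)$ has a corner at $v$. Extend both ends of $w$ to $v$ through these components, obtaining an embedded loop $f_{k+1}$. Then $\langle f_2,\dots,f_{k+1} \rangle = \phi(A_k)$, and adding $f_1 = a_1$ gives $A_{k+1}$. This is \eqref{spineeq} for $j=k+1$.
\end{proof}

\section{Proof of the Main Theorem}
\label{mainthmsect}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Lemma~\ref{constrlem} gives one direction. For the other, suppose that $M$ has a genus two Heegaard splitting. Lemmas~\ref{iterlem} and~\ref{spinelem} give a spine with edges $f_1,\dots,f_{2g}$ satisfying \eqref{spineeq}. Let $G$ be its preimage under $\phi$, with edges $e_k = \phi^{-1}(f_{k+1})$ for $0 \leq k<2g$. For $1 \leq k<2g$,
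\[
\langle e_1,\dots,e_k \rangle = \phi^{-1}\langle f_2,\dots,f_{k+1} \rangle = A_k = \langle \phi(e_0),\dots,\phi(e_{k-1}) \rangle.
\]
By Lemma~\ref{critlem}, $\phi$ is isotopic to a shift of $G$.
\end{proof}

\end{document}
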